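\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]
\newenvironment{claim}{\par\medskip\noindent\textit{Claim:}\space}{\par}
\newenvironment{claimproof}{\par\noindent\textit{Proof:}\space}{\hfill$\blacksquare$\medskip\par}

\def\RM{\operatorname{RM}}
\def\GL{\operatorname{GL}}
\def\PSL{\operatorname{PSL}}
\def\Tr{\operatorname{Tr}}
\def\Fix{\operatorname{Fix}}
\def\comp{\operatorname{comp}}
\def\B{\mathfrak B}
\def\KK{\mathcal K}
\def\OO{\mathcal O}

\title{Simple Skew Braces of Finite Morley Rank\\ and the Algebraicity Conjecture}
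\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The analogue of the Cherlin--Zilber Algebraicity Conjecture for simple skew braces of finite Morley rank is false in every positive characteristic, whereas in characteristic zero it follows from the conjecture for groups. The two groups of a connected skew brace of finite Morley rank have the same composition factors, provided their infinite simple sections are algebraic.
\end{abstract}

\section{Introduction}
Braces go back to Rump \cite{Rump}, who used them to produce set-theoretic solutions of the Yang--Baxter equation. Commutativity of the addition was later dropped by Guarnieri and Vendramin \cite{GV}.

\begin{definition}
A \emph{skew brace} $B$ consists of two groups $B_+=(B,+)$ and $B_\circ=(B,\circ)$ on the same set, subject to the identity
$$a\circ(b+c)=a\circ b-a+a\circ c.$$
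It is \emph{trivial} if $a\circ b=a+b$ identically, and \emph{almost trivial} if $a\circ b=b+a$ identically. It is \emph{simple} if it has exactly two ideals, and \emph{algebraic} if $B$ is a variety over an algebraically closed field on which $B_+$ and $B_\circ$ are algebraic groups.
\end{definition}

Ferrara, Invitti, Trombetti and Wagner \cite{FITW} have analysed connected skew braces of finite Morley rank under the assumption that both groups are soluble. They stress how little is known about the way each group constrains the other. They also regard a general treatment of skew braces with a simple additive or multiplicative group as out of reach, and announce one in Morley rank $3$.

For groups of finite Morley rank the central problem is the Cherlin--Zilber Algebraicity Conjecture, according to which the infinite simple ones are algebraic (see \cite{Tent} for a recent survey). The same question can be asked of skew braces. Every simple group gives a trivial simple skew brace, so a positive answer has to be relative to the conjecture for groups. As usual, a group of finite Morley rank is a \emph{$\KK$-group} if all its infinite simple definable sections are algebraic. Soluble groups are $\KK$-groups, as are algebraic groups over pure fields, and the conjecture says that there are no other kinds of simple section. Let us say that $B$ has \emph{characteristic zero} if $B_+$ has no infinite definable section of finite exponent. For skew braces of finite Morley rank we shall show:
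\begin{enumerate}
\item An infinite simple skew brace of characteristic zero whose additive group is a $\KK$-group is definably isomorphic to an algebraic skew brace (Theorem \ref{t:alg}).
\item In every positive characteristic there is an infinite simple skew brace which is not algebraic, although both its groups are $\KK$-groups (Theorem \ref{t:counter}).
\item If $B$ is connected and $B_+$ and $B_\circ$ are $\KK$-groups, they have the same composition factors (Theorem \ref{t:JH}). In particular one is soluble if and only if the other is, and if one is simple then $B$ is trivial or almost trivial.
\item If $B$ is connected and $B_+$ is soluble, then $B_\circ$ is soluble, unless it has an infinite simple definable section of odd prime-power exponent. The exception does not occur in characteristic zero (Theorem \ref{t:byott}).
\end{enumerate}
Statements 2 and 4 are unconditional. Statement 1 is not a disguised statement about groups, as there are simple algebraic skew braces which are neither trivial nor almost trivial (Remark \ref{r:seven}).

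For finite skew braces, solubility passes in neither direction between the two groups. The exact factorisation $A_5=A_4C_5$ refutes one implication. The other, conjectured by Byott \cite{Byott}, was disproved by Di Matteo, Ferrara and Trombetti (see the account in \cite{Damele}). The closest positive results are topological. Damele and Loi prove Byott's implication for connected locally compact skew braces \cite{DL1}, and treat Lie skew braces with simple multiplicative group \cite{DL2}. Statement 3 is also akin to the work of Onishchik \cite{Onishchik} and Ozeki \cite{Ozeki} on transitive actions of compact Lie groups. These arguments use Lie theory or cohomology, which are not available here.

\subsection{Layout of the paper}
Section \ref{sec:2} collects the background and introduces $K$-homogeneous groups. Section \ref{sec:3} is about transitive affine actions with connected stabiliser. It is applied in Section \ref{sec:4} to compare the two groups of a skew brace. Algebraicity in characteristic zero is proved in Section \ref{sec:5}. The counterexamples are built in Section \ref{sec:6}, which does not depend on Sections \ref{sec:3}--\ref{sec:5}. We end with some questions in Section \ref{sec:7}.

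\section{Preliminaries}\label{sec:2}

\subsection{Skew braces}
A permutation $h$ of a group $N$ is \emph{affine} if $h(x)=h(1)\lambda_h(x)$ for some automorphism $\lambda_h$ of $N$, its \emph{linear part}. If a group $H$ acts affinely on $N$, we write $H_*$ for the stabiliser of the identity element.

In a skew brace, $B_\circ$ acts regularly and affinely on $B_+$ by left multiplication, with linear parts $\lambda_a(b)=-a+a\circ b$. Conversely, given a regular affine action of $G$ on $N$, transporting the law of $G$ along $g\mapsto g(1)$ makes $N$ the additive group of a skew brace \cite{GV}.

Following \cite{FITW}, put $\B=B_+\rtimes_\lambda B_\circ$. A \emph{strong left ideal} is a subgroup $L$ of $B_+$ which is normal in $\B$, and an \emph{ideal} is a strong left ideal which is normal in $B_\circ$. A strong left ideal $L$ is a skew sub-brace, and $B_\circ$ acts transitively and affinely on the additive quotient $B/L$ with stabiliser $L_\circ$. If the $\lambda$-action of $L$ on $B/L$ is trivial, then $L$ is the kernel of this action, whence an ideal. This applies to $[B,B]:=[B_+,\B]$. The skew brace $B^{op}$, obtained by reversing the addition, has the same strong left ideals as $B$.

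\subsection{Groups of finite Morley rank}
\noindent{\bf Convention.} We work in a structure of finite Morley rank. Groups, fields, actions, sections, representations and isomorphisms are definable unless they are called abstract. Fields are infinite.\smallskip

Our general reference is \cite{BN}. We use without comment the descending chain condition, Zilber's Indecomposability Theorem and the lifting of torsion from quotients. A group is connected if and only if it has Morley degree $1$. Hence additive and multiplicative connectedness agree, and the connected component $B^0$ is an ideal. Also:
\begin{equation}\label{e:conn}
\parbox{0.85\textwidth}{A group acting transitively on a set of Morley degree $1$ with connected stabiliser is connected.}
\end{equation}
Indeed, its connected component is already transitive.

A \emph{composition series} of a connected group is a subnormal series of connected subgroups whose factors are infinite and have no infinite proper normal subgroup. The factors are abelian or \emph{quasisimple}, and they are unique up to order and isogeny, that is, isomorphism modulo finite normal subgroups \cite[Section 3]{FITW}. Let $\comp(X)$ be the multiset of isogeny classes of composition factors of $X^0$. For $Y\unlhd X$ we have $\comp(X)=\comp(Y)+\comp(X/Y)$.

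We write $R(X)$ for the largest connected soluble normal subgroup, and call $X$ \emph{semisimple} if $R(X)=1$. A \emph{good torus} is a divisible abelian group in which every subgroup is the definable hull of its torsion. An action on a connected abelian group is \emph{irreducible} if there is no infinite proper invariant subgroup.

\begin{theorem}\label{t:fields}
\begin{enumerate}[(i)]
\item A field $K$ is algebraically closed and has no infinite proper subring. In characteristic zero, the additive subgroups of $K^n$ are subspaces and additive maps $K^n\to K^m$ are linear \cite[Chapter 3]{Poizat}.
\item In positive characteristic, $(K^\times)^n$ is a good torus \cite{Wagner}.
\item The maximal good tori of a group are conjugate \cite{Cherlin}.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Chapter 9]{BN}, \cite[Theorem 4]{LW}}]\label{t:lin}
Let a connected group $G\ne1$ act faithfully and irreducibly on a connected abelian group $V$.
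\begin{enumerate}[(i)]
\item $R(G)$ is central in $G$. If $G$ is soluble, then $V\cong K_+$ and $G\le K^\times$ for some field $K$.
\item Either $V$ has prime exponent, or $V\cong K^n$ and $G\le\GL_n(K)$ for some field $K$ of characteristic zero.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:lin}
\begin{enumerate}[(i)]
\item If $R$ is a connected soluble normal subgroup of a connected group $\Gamma$, then $[R,\Gamma]$ is nilpotent.
\item Let a connected soluble group $X$ act on a connected abelian group $V$ of prime exponent $p$. Then $X/C_X(V)$ is a $p$-group of finite exponent, or some quotient of $X$ is a non-trivial good torus without $p$-torsion.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{t:lin}(i), $[R,\Gamma]$ centralises every $\Gamma$-irreducible section of $R$, which gives (i). In (ii), if $X$ acts non-trivially on some irreducible section of $V$, Theorems \ref{t:lin}(i) and \ref{t:fields}(ii) provide the quotient. Otherwise there is $n$ with $(x-1)^nV=0$ for all $x\in X$.
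\end{proof}

The class of $\KK$-groups is closed under sections and extensions. Below, an algebraic quasisimple group is always definably so, over a definable field.

\begin{theorem}\label{t:K}
\begin{enumerate}[(i)]
\item A connected semisimple $\KK$-group is a central product of quasisimple algebraic groups. A connected perfect $\KK$-group $X$ with $R(X)\le Z(X)$ is semisimple \cite{AC,ABC}.
\item A connected group of automorphisms of a quasisimple algebraic group consists of inner automorphisms \cite[Chapter 8]{BN}.
\item If $K$ has positive characteristic, $\GL_n(K)$ is a $\KK$-group \cite{Poizat2,Mustafin}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:dense}
A connected Zariski dense $\KK$-subgroup $X$ of a simple adjoint algebraic group $S$ over $K$ equals $S$.
\end{lemma}
\begin{proof}
Every non-trivial normal subgroup of $X$ is dense in $S$. So $X$ is a simple algebraic group, over some field $F$, by Theorem \ref{t:K}(i). Let $\tilde X$ be its simply connected cover. By the theorem of Borel and Tits on abstract homomorphisms with dense image \cite[Theorem A]{BT}, the map $\tilde X(F)\to S(K)$ is induced by an abstract field embedding $\varphi:F\to K$ followed by an isogeny $\beta:{}^\varphi\tilde X\to S$. Intersecting $\beta^{-1}(X)$ with a root subgroup shows that $\varphi(F)$ is definable. Thus $\varphi(F)=K$ and $X=S$.
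\end{proof}

\subsection{Homogeneous groups}
All fields in this subsection have characteristic zero. Then $K$ is the ring of definable endomorphisms of $K_+$, so $K_+\cong F_+$ implies $K\cong F$. Moreover, a connected group isogenous to $K_+$ is isomorphic to it.

\begin{definition}
A connected group is \emph{$K$-homogeneous} if each of its composition factors is isomorphic to $K_+$ or is a quasisimple algebraic group over $K$. It is \emph{$K$-unipotent} if moreover it is soluble.
\end{definition}

\begin{lemma}\label{l:rep}
Let $X$ be a connected $\KK$-group, each composition factor of which is $F$-homogeneous for some field $F$ with $\RM(F)\ge\RM(K)$. Let $\pi:X\to\GL_n(K)$ be a representation. If $X$ is soluble, $\pi(X)$ is unipotent. If none of the fields $F$ is isomorphic to $K$, then $\pi$ is trivial.
\end{lemma}
\begin{proof}
If $X$ is soluble, $\pi(X)$ is triangularisable. A non-trivial image of $X$ in $K^\times$ would have a composition factor $F_+$. By rank, $K^\times$ would be isogenous to $F_+$, which is impossible as $K^\times$ has infinite torsion. In general, $X$ is generated by $R(X)$ and the connected preimages of the root subgroups of $X/R(X)$. These groups have unipotent image by the soluble case, and the composition factors of a unipotent linear group are isomorphic to $K_+$. The second assertion follows.
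\end{proof}

A torsion-free divisible nilpotent group $Y$ will be identified with its Mal'cev Lie algebra over $\mathbb Q$. The Lie operations are definable, and normal divisible subgroups correspond to ideals. The next lemma is in the spirit of Fr\'econ's homogeneity theorem \cite{Frecon}. We prove the form we need.

\begin{lemma}\label{l:dec}
Let a connected group $\Gamma$ act on a connected divisible nilpotent group $R$, with $R=[R,\Gamma]$. Then $R$ is the direct product of finitely many $\Gamma$-invariant $K$-unipotent subgroups $R_K$, for pairwise non-isomorphic fields $K$.
\end{lemma}
\begin{proof}
Let $V$ be any connected divisible abelian group acted on by $\Gamma$, and $V_K$ its largest $K$-unipotent subgroup.
\begin{claim}
$\Gamma$ centralises the factors of a $\Gamma$-composition series of $V/\sum_KV_K$.
\end{claim}
\begin{claimproof}
Let $V_1,\dots,V_n$ be the factors of a $\Gamma$-composition series of $V$ through $\sum_KV_K$, and let $I$ be the augmentation ideal of $\mathbb Z\Gamma$. If $\Gamma$ does not centralise $V_j$, then $V_j\cong K_j^{d_j}$ by Theorem \ref{t:lin}(ii). The image of $I$ in $M_{d_j}(K_j)$ is definable by indecomposability, so it is a subspace. By Burnside's theorem it is the whole matrix ring.

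The image of $I$ in a product of two such rings is definable as well. Hence two non-central factors with the same annihilator in $I$ have isomorphic fields. Given $K$, the Chinese Remainder Theorem therefore yields $e\in I$ acting as $1$ on the non-central $V_j$ with $K_j\cong K$, and as $0$ on all other factors. For large $m$, the group $e^mV$ is $K$-unipotent, so $e^m$ annihilates $V/V_K$. Thus no non-central factor with field $K$ lies above $V_K$.
\end{claimproof}
Applied to $V=R/R'=[V,\Gamma]$, the claim gives $V=\sum_K V_K$, so $V$ is torsion-free. Each lower central factor of $R$ is a quotient of a finite power of $V$ by a definable subgroup. Hence $R$ is torsion-free.

Now let $V$ be the Lie algebra of $R$. The $V_K$ are invariant under all definable endomorphisms, so they are $\Gamma$-invariant ideals, and their sum is direct. If this sum were proper, the claim would give a non-trivial quotient of $R$ centralised by $\Gamma$.
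\end{proof}

\section{Transitive affine actions}\label{sec:3}
We begin with actions on abelian groups.

\begin{lemma}\label{l:ab}
Let $H$ be a connected transitive group of affine permutations of a connected abelian group $V$, whose linear parts act irreducibly. Suppose that $H$ does not contain all translations.
\begin{enumerate}[(i)]
\item $H$ is semisimple.
\item If $V$ does not have prime exponent, then $V\cong K^n$ in characteristic zero, and $H\le\GL_{n+1}(K)$ contains no non-trivial unipotent matrix.
\item If $H$ is a $\KK$-group, then $H_*$ is not connected.
\end{enumerate}
\end{lemma}
\begin{proof}
The translations in $H$ form an invariant subgroup of $V$, so there are finitely many. Hence, if $Q$ is an infinite normal subgroup of $H$, the group $C_V(Q)$ of vectors fixed by its linear parts is finite. If such a $Q$ fixed a point, its set $\Fix(Q)$ of fixed points would be finite, non-empty and $H$-invariant. So $\Fix(Q)=\emptyset$.

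(i) Suppose that $Q$ is an infinite connected abelian normal subgroup. Then $V$ is a finite sum of $Q$-irreducible subgroups, none of them centralised by $Q$. By connectedness some $g\in Q$ centralises none of them. Then $\lambda_g-1$ is surjective on each summand, hence on $V$, and $\Fix(g)$ is finite and non-empty. The connected group $Q$ permutes this set and so fixes it pointwise, a contradiction.

(ii) Theorem \ref{t:lin}(ii) gives the vector space structure. If $H$ contains a unipotent matrix $u\neq1$, it contains $\exp(K\log u)$ by Theorem \ref{t:fields}(i). So the unipotent matrices in $H$ generate a Zariski closed connected normal subgroup $Q$, which is semisimple by (i). By complete reducibility $Q$ fixes a point of $V$. Hence $Q=1$.

(iii) Suppose that $H_*$ is connected. Write $H$ as a central product of quasisimple algebraic groups $S_i$, with maximal tori $T_i$, and put $T=\prod_iT_i$. In the situation of (ii), the derived group of a Borel subgroup of $S_1$ would consist of unipotent matrices. So $V$ has prime exponent $p$. By Corollary \ref{c:lin}(ii) the root subgroups of the $S_i$ are $p$-groups, so all their fields have characteristic $p$. Thus $T$ is a good torus without $p$-torsion, and it is a maximal one since $C_H(T)=T$.

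If $\Phi\le T$ is finite, averaging over $\Phi$ shows that $\Fix(\Phi)$ is a coset of a connected subgroup of $V$. Choose $\Phi$ such that this coset has least rank. Then it is fixed pointwise by all the torsion of $T$, so it equals $\Fix(T)$. Conjugating $T$, we may assume $T\le H_*$. If $h(0)\in\Fix(T)$, then $T^h\le H_*$, whence $h\in N_H(T)H_*$ by Theorem \ref{t:fields}(iii). As $N_H(T)/T$ is finite, $\Fix(T)$ is finite, and hence a single point. Therefore $N_H(T)\le H_*$.

Let $D_i$ be the closed connected subgroup of $S_i$ generated by the $H_*$-conjugates of $T_i$. By the Frattini argument $\prod_iD_i$ has finite index in $H_*$, so it equals $H_*$. Since $Z(S_i)\le T_i$, we get $N_{S_i}(T_i)\le H_*\cap S_i=D_i$. Thus $D_i$ and $S_i$ have the same Weyl group. Its reflections correspond to the pairs of opposite roots of the reductive quotient of $D_i$, so this quotient has all the roots of $S_i$. Hence $D_i=S_i$ for all $i$ and $H_*=H$, contradicting transitivity.
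\end{proof}

\begin{remark}
Disconnected stabilisers do occur. In characteristic $2$, the symplectic group is transitive on the affine space of quadratic forms with the given polarisation, and the stabiliser is a full orthogonal group.
\end{remark}

For a quasisimple algebraic group $S$, let $\Tr(S)$ be the algebraic group of permutations $x\mapsto axb^{-1}$ with $a,b\in S$. Let $\ell,r:\Tr(S)\to S/Z(S)$ send such a permutation to the classes of $a$ and $b$, respectively. By Theorem \ref{t:K}(ii), every connected group of affine permutations of $S$ lies in $\Tr(S)$.

\begin{lemma}\label{l:onto}
Let $H\le\Tr(S)$ be connected and transitive, with $H_*$ connected. If $\ell$ or $r$ is surjective on $H$, then $H$ contains all left translations or all right translations.
\end{lemma}
\begin{proof}
By symmetry suppose that $\ell$ is surjective. Then the left translations in $H$ form a normal subgroup $H\cap\ker r$ of $S$. Assume that it is proper, hence contained in $Z=Z(S)$. Then $\RM(H)\le\RM(S)$, so $H_*=1$ and $r$ is surjective. Now $H\cap\ker\ell$ is finite and also contained in $Z$. Hence $r(h)=\sigma(\ell(h))$ for some definable automorphism $\sigma$ of $S/Z$.

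The maximal connected soluble subgroups of $S/Z$ are its Borel subgroups, and the union of their derived groups is the set of unipotent elements. So $\sigma$ preserves this set. It therefore preserves the regular unipotent class, which is the unique unipotent class of largest rank. Choose $h\in H$ with $\ell(h)$ regular unipotent. Then $\ell(h)$ and $r(h)$ are conjugate, so $h$ stabilises some coset $xZ$. It follows that $h^{|Z|}$ fixes $x$, and so $h^{|Z|}=1$. But the order of $\ell(h)\ne1$ is infinite or a power of the characteristic, which does not divide $|Z|$.
\end{proof}

Define $\delta(X)\in\mathbb N^2$ to be the pair formed by the number of non-abelian composition factors of $X^0$ and the sum of their Morley ranks. It is additive in extensions. The following lemma replaces Onishchik's comparison of Poincar\'e polynomials \cite{Onishchik} by a count of rational points.

\begin{lemma}\label{l:count}
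Let $H$ and $S$ be connected affine algebraic groups over $K$. If $H$ acts algebraically and transitively on the variety $S$ with connected stabiliser $H_*$, then $\delta(H)=\delta(S)+\delta(H_*)$.
\end{lemma}
\begin{proof}
The reductive quotient of a connected affine group $X$ has a multiset of degrees $d_1,\dots,d_k$, in which the central torus contributes the degrees equal to $1$. Each simple factor has exactly one degree equal to $2$, and its dimension is the sum of $2d-1$ over its degrees $d$. So it suffices to prove that the degrees of $H$ are those of $S$ together with those of $H_*$.

All the data are defined over a finitely generated ring. Transitivity, connectedness and the types of the reductive quotients are preserved under generic specialisation. We may thus assume that everything is defined and split over a finite field. Over every finite extension $\mathbb F_q$ we have $|X(\mathbb F_q)|=q^a\prod_i(q^{d_i}-1)$, with $a$ independent of $q$. As $H_*$ is connected, Lang's theorem gives
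$$|H(\mathbb F_q)|=|S(\mathbb F_q)|\cdot|H_*(\mathbb F_q)|$$
(see \cite[Part III]{MT} for both facts). This is an identity of polynomials in $q$, and the $d_i$ can be read off from the cyclotomic factors, starting with the largest.
\end{proof}

Definable subgroups of algebraic groups need not be closed, so a further argument is needed.

\begin{proposition}\label{p:delta}
Let a connected $\KK$-group $H$ act transitively and affinely on a connected $\KK$-group $N$, with $H_*$ connected. Then $\delta(H)=\delta(N)+\delta(H_*)$.
\end{proposition}
\begin{proof}
Let $m(N)$ be the largest rank of a non-abelian composition factor of $N$, or $0$ if there is none. We use lexicographic induction on $(m(N),\RM(N))$. We may assume that $N\ne1$ and that the action is faithful.

Suppose that $M$ is an infinite proper connected normal subgroup of $N$, invariant under the linear parts. The setwise stabiliser $H_M$ of $M$ is transitive on $M$, so it is connected by \eqref{e:conn}. By induction $\delta(H)=\delta(N/M)+\delta(H_M)$ and $\delta(H_M)=\delta(M)+\delta(H_*)$, and we are done.

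If there is no such $M$, then $N$ is abelian and irreducible, or quasisimple algebraic. Whenever $H$ contains all left or all right translations, $H\cong N\rtimes H_*$ and the formula holds. By Lemmas \ref{l:ab}(iii) and \ref{l:onto}, we may therefore assume that $N$ is quasisimple, $H\le\Tr(N)$, and both $\ell(H)$ and $r(H)$ are proper.

Let $E$ be the Zariski closure of $H$ in $\Tr(N)$. It is a connected $\KK$-group. By Lemma \ref{l:dense} the groups $\ell(E)$ and $r(E)$ are proper, whence $m(E)<\RM(N)=m(N)$. Since $H$ is transitive, $E=HE_*$, and clearly $H\cap E_*=H_*$. So $E_*$ is transitive on $E/H$ with stabiliser $H_*$, and is connected by \eqref{e:conn}. Lemma \ref{l:count} yields
$$\delta(E)=\delta(N)+\delta(E_*).$$
On the other hand, $H\times E_*$ acts transitively and affinely on $E$ by $x\mapsto hxk^{-1}$, with stabiliser isomorphic to $H_*$. By induction
$$\delta(H)+\delta(E_*)=\delta(E)+\delta(H_*).$$
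The two equations give the result.
\end{proof}

\section{The two groups of a connected skew brace}\label{sec:4}

\begin{theorem}\label{t:JH}
Let $B$ be a connected skew brace of finite Morley rank such that $B_+$ and $B_\circ$ are $\KK$-groups.
\begin{enumerate}[(1)]
\item If $B\ne\{0\}$, there is a proper connected strong left ideal $L$ such that $B_\circ$ induces all left translations or all right translations on $A=B/L$. Here $A$ is abelian and irreducible if $B_+$ is soluble, and quasisimple otherwise.
\item $\comp(B_+)=\comp(B_\circ)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $\RM(B)$. Once $L$ is chosen, $H$ will denote the group induced by $B_\circ$ on $A$. Then $H_*$ is the image of $L_\circ$, so it is connected.

If $B_+$ is soluble, let $L$ be a maximal proper connected strong left ideal. Then $A$ is abelian and irreducible, and $H$ contains all translations by Lemma \ref{l:ab}(iii).

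Otherwise, choose a quasisimple factor of $B_+/R(B_+)$ of least rank, and let $L$ be the connected preimage of the product of the other factors. Then $L$ is a strong left ideal, $A$ is quasisimple, $H\le\Tr(A)$, and $H_*$ consists of inner automorphisms of $A$. By induction $\comp(L_\circ)=\comp(L_+)$. So every non-abelian composition factor of $H_*$ has rank at least $\RM(A)$.

If $H_*$ is not soluble, it therefore contains all inner automorphisms, and $\ell$ is surjective on $H$. If $H_*$ is soluble, Proposition \ref{p:delta} gives $\delta(H)=\delta(A)$. Then $H$ has a quasisimple composition factor of rank $\RM(A)$, so $\ell$ or $r$ is surjective on $H$. In both cases Lemma \ref{l:onto} completes the proof of (1).

Thus $H\cong A\rtimes H_*$. The kernel of the action on $A$ is contained in $L_\circ$, so
$$\comp(B_\circ)=\comp(A)+\comp(L_\circ)=\comp(A)+\comp(L_+)=\comp(B_+).\qedhere$$
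\end{proof}

\begin{corollary}\label{c:simple}
A skew brace $B$ of finite Morley rank is trivial or almost trivial in each of the following cases:
\begin{enumerate}[(i)]
\item $B_+$ is a quasisimple $\KK$-group, for instance a quasisimple algebraic group in positive characteristic.
\item $B_\circ$ is quasisimple, and both groups are $\KK$-groups.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (i), $B_\circ\le\Tr(B_+)$ is a $\KK$-group. In case (ii), $B_+$ is quasisimple by Theorem \ref{t:JH}(2). So in either case $L=\{0\}$ in Theorem \ref{t:JH}(1). Being regular, $B_\circ$ is exactly the group of left translations or the group of right translations.
\end{proof}

We now almost remove the hypothesis on the multiplicative group.

\begin{theorem}\label{t:byott}
Let $B$ be a connected skew brace of finite Morley rank such that $B_+$ is a $\KK$-group. Then one of the following holds:
\begin{enumerate}[(a)]
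\item $B_\circ$ is a $\KK$-group. In particular, if $B_+$ is soluble, so is $B_\circ$.
\item For some odd prime $p$, the group $B_+$ has an infinite section of exponent $p$, and $B_\circ$ has an infinite simple section which is a $p$-group of finite exponent.
\end{enumerate}
\end{theorem}
\begin{proof}
The second sentence of (a) follows from the first by Theorem \ref{t:JH}. Let $B$ be a counterexample of least rank. Since (b) fails, $L_\circ$ is a $\KK$-group for every proper connected strong left ideal $L$, and $\comp(L_\circ)=\comp(L_+)$. The kernel of the action of $B_\circ$ on $B/L$ lies in $L_\circ$, so the group $H$ induced on $B/L$ is not a $\KK$-group.

If $B_+$ were not soluble, we could take $B/L$ quasisimple, and $H\le\Tr(B/L)$ would be a $\KK$-group. So $B_+$ is soluble. Hence for every maximal $L$ the group $V=B/L$ is abelian and irreducible, and $H_*$ is connected and soluble. As $H$ is not soluble, it does not contain all translations, and Lemma \ref{l:ab} applies.

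In particular no such $L$ contains $[B,B]$. So $B=[B,B]$, and $B_+$ is nilpotent by Corollary \ref{c:lin}(i). By Nesin's theorem \cite[Theorem 6.8]{BN}, $B_+$ is the central product of connected strong left ideals $D$ and $E$, with $D$ divisible and $E$ of finite exponent. By Lemma \ref{l:dec}, $B/E$ is a direct product of $K$-unipotent groups $R_K$. Hence each composition factor of $B_+$, and thus of $H_*$, either has finite exponent or is the additive group of one of these fields.

Suppose first that $E\ne\{0\}$, and choose $L\ge D$. Then $V$ has prime exponent $p$, and $H_*$ is a $p$-group by Corollary \ref{c:lin}(ii). An element of $H$ of prime order different from $p$ would fix a point of $V$, and so be conjugate into $H_*$. Thus there is none.

Let $h\in H$, with definable hull $d(h)$. By Corollary \ref{c:lin}(ii) and lifting of torsion, $d(h)^0$ has finite exponent. So $h$ has finite order, and is a $p$-element. Then $\lambda_h-1$ is nilpotent, of index at most $\RM(V)$. Therefore $H$ is a $p$-group of finite exponent. Being semisimple, it has an infinite simple section. Finally $p$ is odd, since $2$-groups of finite Morley rank are nilpotent-by-finite \cite[Section 6.4]{BN}. So (b) holds, a contradiction.

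Hence $E=\{0\}$. Choose $K$ of least rank with $R_K\neq\{0\}$, and $L$ containing all the other factors $R_F$. Then $V\cong K^n$ and $H\le\GL_{n+1}(K)$. By Lemma \ref{l:rep} the group $H_*$ is unipotent, so it is trivial by Lemma \ref{l:ab}(ii).

Take $1\neq h\in H$. It has no fixed point in $V$, so it is not a semisimple matrix. The Zariski closure of $\langle h\rangle$ is then $T\times U$, with $T$ diagonalisable and $U\cong K_+$ unipotent. Now $d(h)$ projects onto $U$, but embeds into $T$ because $H\cap U=1$. So $K_+$ is isogenous to a section of $K^\times$, and hence by rank to $K^\times$ itself. This is impossible.
\end{proof}

\section{Simple skew braces in characteristic zero}\label{sec:5}
We first show that only one field is involved.

\begin{proposition}\label{p:hom}
Let $B$ be an infinite simple skew brace of finite Morley rank and of characteristic zero, such that $B_+$ is a $\KK$-group. Then $B_+$ and $B_\circ$ are $K$-homogeneous $\KK$-groups for some field $K$ of characteristic zero.
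\end{proposition}
\begin{proof}
By simplicity $B$ is connected, and $B=[B,B]$ because an infinite abelian group is not simple. By Theorem \ref{t:byott}, $B_\circ$ is a $\KK$-group.

Put $R=R(B_+)$ and $X=B_+/[R,\B]$. The radical of $X$ is central, so $X=X'R(X)$, and $X'$ is perfect. By Theorem \ref{t:K}(i), $X'$ is semisimple. Hence $X/X'$ is isogenous to $R/[R,\B]$. But $X/X'$ is centralised by $\B$, so it is trivial, and $R=[R,\B]$. Thus $R$ is nilpotent by Corollary \ref{c:lin}(i), and divisible as $B$ has characteristic zero. Write $R=\prod_FR_F$ as in Lemma \ref{l:dec}. Every composition factor of $B_+$ is now $F$-homogeneous for some field $F$ of characteristic zero. Among the fields that occur, choose $K$ of least rank.

\begin{claim}
There is a connected strong left ideal $M$ without $K$-homogeneous composition factors, such that $B/M$ is $K$-homogeneous.
\end{claim}
\begin{claimproof}
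Work modulo $\prod_{F\not\cong K}R_F$. Let $Q$ be the connected normal subgroup such that $Q/R_K$ is the product of the quasisimple factors of $B_+/R$ over fields not isomorphic to $K$. A $\B$-irreducible section of $R_K$ is centralised by $R_K$. It is also a sum of copies of $K_+$, so it is a vector space on which $\B$ acts linearly. By Lemma \ref{l:rep} it is centralised by $Q$. Hence $Q/C_Q(R_K)$ is soluble, and the last term $P$ of the derived series of $Q$ centralises $R_K$. By Theorem \ref{t:K}(i), $P\cap R_K$ is finite. As $Q=PR_K$, the preimage $M$ of $P$ is as required.
\end{claimproof}

By Theorem \ref{t:JH} applied to $M$ and Lemma \ref{l:rep}, the group $M_\circ$ has no non-trivial representation over $K$. Consider a maximal chain of connected strong left ideals from $B$ down to $M$, and consecutive terms $M_1>M_2$. The factor $M_1/M_2$ is a vector space or a quasisimple algebraic group over $K$. So $M_\circ$ acts on it through a linear group, hence trivially. If the $\lambda$-action of $M$ on $B/M_1$ is trivial, then for each $x\in B$ the map $m\mapsto -x+\lambda_m(x)+M_2$ is a homomorphism from $M_\circ$ to $M_1/M_2$, and it too must be trivial.

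Descending the chain, we find that the $\lambda$-action of $M$ on $B/M$ is trivial. So $M$ is a proper ideal, and $M=\{0\}$. Thus $B_+$ is $K$-homogeneous, and so is $B_\circ$ by Theorem \ref{t:JH}.
\end{proof}

Fix $K$ of characteristic zero. A $K$-homogeneous group need not be definably linear, as is shown by $\operatorname{SL}_2(K[\varepsilon])$ over the pure ring of dual numbers. We measure the defect with representative functions, as Hochschild and Mostow did for Lie groups \cite{HM}. Let $\OO(X)$ be the algebra of matrix coefficients of the representations of $X$ over $K$. Equivalently, it consists of the definable functions $X\to K$ whose left translates span a finite-dimensional space.

Let $Y$ be a $K$-unipotent group. By Lemma \ref{l:rep} it centralises its irreducible sections, so it is nilpotent. It is also torsion-free and divisible. A map from $Y$ to $K$, or to another $K$-unipotent group, is \emph{polynomial of degree at most $d$} if in the Lie algebras it is a sum of maps $y\mapsto\mu(y,\dots,y)$, with $\mu$ a $\mathbb Q$-multilinear map in at most $d$ variables. Polynomial maps are \emph{not} required to be definable. Homomorphisms have degree at most $1$, and products, inverses and composites of polynomial maps are polynomial. As the representations of $Y$ are unipotent, the formula $\pi(y)=\exp\log\pi(y)$ shows:
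\begin{equation}\label{e:deg}
\parbox{0.85\textwidth}{The coefficients of an $n$-dimensional representation of $Y$ are polynomial of degree less than $n$.}
\end{equation}

For a set $\mathcal Y$ of $K$-unipotent subgroups of $X$, let $\OO_d(X,\mathcal Y)$ be the space of definable $f:X\to K$ such that $y\mapsto f(xyx')$ is polynomial of degree at most $d$ on $Y$, for all $Y\in\mathcal Y$ and $x,x'\in X$. We write $\OO_d(X)$ when $\mathcal Y$ consists of all $K$-unipotent subgroups.

\begin{lemma}\label{l:O}
Let $X$ be a $K$-homogeneous $\KK$-group.
\begin{enumerate}[(i)]
\item If the conjugates of the members of $\mathcal Y$ generate $X$, then $\OO_d(X,\mathcal Y)$ is a finite-dimensional subspace of $\OO(X)$.
\item $\OO(X)$ is the increasing union of the finite-dimensional spaces $\OO_d(X)$, and these are invariant under all definable affine permutations of $X$.
\item Let $\Lambda(X)$ be the intersection of the kernels of all representations of $X$ over $K$. Then $X/\Lambda(X)$ is definably isomorphic to an affine algebraic group with coordinate ring $\OO(X)$.
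\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $Y$ be $K$-unipotent of composition length $n$. A definable $k$-additive map $K^k\to K$ is a multiple of $x_1\cdots x_k$, by Theorem \ref{t:fields}(i). Filtering the Lie algebra of $Y$, we see that its definable $k$-additive maps to $K$ form a space of dimension at most $n^k$. By polarisation, the space $P_d(Y)$ of definable polynomial functions of degree at most $d$ is therefore finite-dimensional.

By indecomposability $X=Y_1\cdots Y_m$, where the $Y_j$ are conjugates of members of $\mathcal Y$. For $f\in\OO_d(X,\mathcal Y)$, the function $f(y_1\cdots y_m)$ lies in $P_d(Y_j)$ in each variable separately. So $\OO_d(X,\mathcal Y)$ embeds into $\bigotimes_jP_d(Y_j)$. Being invariant under translations, it is contained in $\OO(X)$.

(ii) The group $X$ is generated by its $K$-unipotent subgroups. So this follows from (i) and \eqref{e:deg}.

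(iii) The image of a $K$-unipotent group in $\GL_n(K)$ is the exponential of a definable additive group, that is, of a subspace. So it is Zariski closed and connected. Hence the image of $X$ in any representation is closed. By the descending chain condition some representation $\pi$ has kernel $\Lambda(X)$. For any other representation $\pi'$, the image of $(\pi,\pi')$ is closed, and it is the graph of a homomorphism on $\pi(X)$. In characteristic zero this homomorphism is a morphism.
\end{proof}

\begin{proposition}\label{p:O}
Let $B$ be a connected skew brace of finite Morley rank whose groups are $K$-homogeneous $\KK$-groups. Then $\OO(B_+)=\OO(B_\circ)$.
\end{proposition}
\begin{proof}
As $B_\circ$ acts affinely on $B_+$, Lemma \ref{l:O}(ii) gives $\OO(B_+)\subseteq\OO(B_\circ)$. We prove the converse by induction on $\RM(B)$, and may assume $B\ne\{0\}$. Let $\mathcal F\subseteq\OO(B_\circ)$ be a finite-dimensional space invariant under left multiplication, with basis $f_1,\dots,f_n$.

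Take $L$ and $A=B/L$ as in Theorem \ref{t:JH}(1). Passing to $B^{op}$ changes neither algebra, so we may assume that $B_\circ$ induces all left translations on $A$. Both groups of $L$ are $K$-homogeneous. By induction there is $d$ such that the restrictions to $L$ of the members of $\mathcal F$ lie in $\OO_d(L_+)$.

Let $Y$ be a $K$-unipotent subgroup of $L_+$. Given $x,x'\in B$, put $b=x+x'$. Then $x+y+x'=b\circ\alpha(y)$, where $\alpha:y\mapsto\lambda_b^{-1}(-x'+y+x')$ is an automorphism of $L_+$. Hence for $f\in\mathcal F$ the function $y\mapsto f(x+y+x')$ has degree at most $d$ on $Y$. By Lemma \ref{l:O}(i), it remains to obtain a similar bound for one $K$-unipotent subgroup $Z$ of $B_+$ whose conjugates generate $B_+$ modulo $L$.

Let $\B$ act on $B$ by $(a,b)\cdot x=a+\lambda_b(x)$. We identify $B_+$ with the subgroup of pairs $(a,0)$. The pairs $(b,b)$ form a subgroup $G\cong B_\circ$, which acts by left multiplication.

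\begin{claim}
There are $K$-unipotent subgroups $Z\le B_+$ and $P\le G$ such that the conjugates of $Z$ generate $B_+$ modulo $L$, the groups $P$ and $Z$ induce the same permutation group on $A$, the group $P$ normalises $Z$, and $\B=G\,N_\B(Z)$.
\end{claim}
\begin{claimproof}
If $B_+$ is soluble, $\B$ is $K$-unipotent and so centralises $A$. We take $Z=B_+$ and $P=G$.

Otherwise fix a maximal unipotent subgroup $A_u$ of $A$. Let $N/R(B_+)$ be the quasisimple factor of $B_+/R(B_+)$ which covers $A$, and let $Z$ be the connected component of the preimage of $A_u$ in $N$. Now let $G_1$ be the connected component of the preimage in $G$ of the left translations of $A$. It is normal in $G$, so it is $K$-homogeneous. The same construction in $G_1$ gives a $K$-unipotent group $P$ inducing the left translations by $A_u$.

The subgroup $N$ is normal in $\B$, so a $\B$-conjugate of $Z$ is determined by its image in $A$, a maximal unipotent subgroup. An element of $\B$ inducing the left translation by $a\in A$ acts on these images by conjugation by $a$. Hence $P$ normalises $Z$, and $G$ is transitive on the conjugates of $Z$.
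\end{claimproof}

We shall bound the degree of $z\mapsto f(\gamma z\cdot x)$ on $Z$, uniformly in $f\in\mathcal F$, $\gamma\in\B$ and $x\in B$. Since $\B=G\,N_\B(Z)$ and $\mathcal F$ is $G$-invariant, it is enough to treat $\gamma=1$.

The group $U=ZP$ is $K$-unipotent. Let $W$ be the kernel of its action on $A$. Then $P$ maps onto $U/W$. Choosing a $\mathbb Q$-linear section of this map on the Lie algebras, we obtain polynomial maps $v:Z\to P$ and $w:Z\to W$ with $z=v(z)w(z)$.

Write $x=g\cdot0$ with $g\in G$. There are coefficients $c_i$ of the $n$-dimensional representation $\mathcal F$ of $G$ such that $f(h\cdot y)=\sum_ic_i(h)f_i(y)$ for all $h\in G$ and $y\in B$. Thus
$$f(z\cdot x)=\sum_{i=1}^n c_i\big(v(z)g\big)\;f_i\big(g^{-1}w(z)g\cdot0\big).$$
By \eqref{e:deg}, the function $v\mapsto c_i(vg)$ has degree less than $n$ on $P$. The group $g^{-1}Wg$ acts trivially on $A$, so it stabilises $L$ and acts affinely on $L_+$. Hence $w\mapsto f_i(g^{-1}wg\cdot0)$ is a coefficient of a representation of $W$ on $\OO_d(L_+)$, and it has degree less than $\dim\OO_d(L_+)$. The maps $v$ and $w$ do not depend on $f$ or $x$, so we have the required bound. Therefore $\mathcal F\subseteq\OO(B_+)$.
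\end{proof}

\begin{theorem}\label{t:alg}
Let $B$ be an infinite simple skew brace of finite Morley rank and of characteristic zero, whose additive group is a $\KK$-group. Then $B$ is definably isomorphic to an affine algebraic skew brace over a definable algebraically closed field of characteristic zero.
\end{theorem}
\begin{proof}
By Propositions \ref{p:hom} and \ref{p:O}, both groups are $K$-homogeneous and have the same algebra $\OO$ of matrix coefficients. So
$$\Lambda(B_+)=\{x\in B: f(x)=f(0)\text{ for all }f\in\OO\}=\Lambda(B_\circ).$$
This set is normal in both groups and invariant under the definable automorphisms of $B_+$, so it is an ideal. It is proper, since the top composition factor of $B_+$ is linear. Hence it is zero. By Lemma \ref{l:O}(iii), a finite set of generators of $\OO$ identifies $B$ with an affine variety on which $B_+$ and $B_\circ$ are both algebraic groups.
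\end{proof}

\section{Simple skew braces in positive characteristic}\label{sec:6}
We now construct a simple skew brace from an arbitrary non-zero additive endomorphism of a field. Quadratic forms were used to build braces by Heged\H us \cite{Hegedus} and by Catino, Colazzo and Stefanelli \cite{CCS}. Here we couple their construction with a two-sided action on a simple group.

Let $K$ be an algebraically closed field and $S=\PSL_2(K)$, and let $u:K_+\to S$ parametrise the upper unitriangular subgroup. Let $W\ne0$ be a finite-dimensional rational $S$-module with $[W,S]=W$, carrying an invariant quadratic form $q$ whose polarisation
$$\beta(w,w')=q(w+w')-q(w)-q(w')$$
is non-degenerate. In any characteristic we can take $W=E\oplus E^*$ and $q(e,\varphi)=\varphi(e)$, with $E$ non-trivial and irreducible. In characteristic different from $2$ we can take the matrices of trace zero, with the determinant. Finally, let $\theta:K\to K$ be a non-zero additive map, and put $Z=\theta(K)$.

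\begin{proposition}\label{p:constr}
There is an abstractly simple skew brace $B_\theta$, definable in $(K,\theta)$, with additive group $N=W\times Z\times S$ and multiplicative group $G=(W\rtimes S)\times Z$. The pure skew brace $B_\theta$ interprets the field $K$ together with its additive subgroup $Z$.
\end{proposition}
\begin{proof}
For $(w,s,z)\in G$ and $(x,y,t)\in N$ put
$$(w,s,z)\cdot(x,y,t)=\big(w+sx,\ \ y+z+\theta(q(w)+\beta(w,sx)),\ \ s\,t\,u(z)^{-1}\big).$$
In the coordinate $y'=y-\theta(q(x))$ the middle component reads $y'\mapsto y'+z$, so this is an action. It is affine, with linear part
$$\lambda_{(w,s,z)}(x,y,t)=\big(sx,\ \ y+\theta(\beta(w,sx)),\ \ u(z)\,t\,u(z)^{-1}\big).$$
The orbit map of the identity is
$$\pi(w,s,z)=\big(w,\ z+\theta(q(w)),\ s\,u(z)^{-1}\big),$$
which is bijective. So we obtain a skew brace $B_\theta$.

Let $I$ be a non-zero ideal, not necessarily definable. As a normal subgroup of $N$, it either contains $S$ or is contained in $W\times Z$.

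Suppose the latter. If $(x,y,1)\in I$ with $x\ne0$, then $\lambda$-invariance puts $(0,\theta(\beta(w,x)),1)$ in $I$ for all $w\in W$, so $Z\le I$. In any case $I$ contains an element $(0,y,1)=\pi(0,u(y),y)$ with $y\ne0$. Now $\pi^{-1}(I)$ is normal in $G$, so it contains $(0,[u(y),s],0)$ for all $s\in S$. For suitable $s$, the image of this element under $\pi$ is not in $W\times Z$, a contradiction.

Hence $S\le I$. Then $\pi^{-1}(I)$ contains the subgroup $S$ of $G$, and by normality it contains $[W,S]=W$. So $(w,\theta(q(w)),1)\in I$ for all $w\in W$. Additively these elements generate $(0,\theta(\beta(w,w')),1)$ for all $w,w'$, and therefore all of $W\times Z$. Thus $I=B_\theta$.

For the last assertion, $S=N'$ has finite commutator width, so it is definable in $B_\theta$. The subgroup $u(K)$ and the diagonal torus are centralisers in $S$, and the action of the torus defines the field structure on $u(K)$. Finally, $u(Z)$ is the set of elements of $S$ which act on $S$ by conjugation like some $\lambda_b$.
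\end{proof}

\begin{remark}\label{r:seven}
For $\theta=\mathrm{id}$ we get, in every characteristic, a simple algebraic skew brace which is neither trivial nor almost trivial, and neither of whose groups is simple. In characteristic different from $2$ it can be taken of dimension $7$.
\end{remark}

\begin{theorem}\label{t:counter}
For every prime $p$ there is an infinite simple skew brace of finite Morley rank, definable over a field of characteristic $p$, which is not abstractly isomorphic to any algebraic skew brace. Both its groups are $\KK$-groups, and both are abstractly isomorphic to algebraic groups. For odd $p$ it can be taken of Morley rank $13$ in the ambient structure.
\end{theorem}
\begin{proof}
Baudisch, Martin-Pizarro and Ziegler \cite{BMZ} have constructed a field $K$ of characteristic $p$ and Morley rank $2$ with a definable additive subgroup $R$ of rank $1$. We may assume $R$ connected. The set $\{a\in K:aR\subseteq R\}$ is a proper subring, so we can choose $a$ outside it. Then $\Phi=R\cap aR$ is finite and $K=R+aR$. The polynomial $f(X)=\prod_{c\in\Phi}(X-c)$ is additive with kernel $\Phi$. Hence
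$$\theta(r+ar')=f(r)\qquad(r,r'\in R)$$
is a well-defined additive map, and its image $Z=f(R)$ has rank $1$.

By Proposition \ref{p:constr}, $B_\theta$ is a simple skew brace of finite Morley rank. With $\dim W=3$ its rank is $6+1+6=13$. Its groups are $\KK$-groups by Theorem \ref{t:K}(iii). They are abstractly algebraic, because $Z$ and $K_+$ are $\mathbb F_p$-vector spaces of the same infinite cardinality.

Suppose that $B_\theta$ is abstractly isomorphic to an algebraic skew brace over an algebraically closed field $\Omega$. Then the pure field $\Omega$ interprets $(K,Z)$. An infinite field interpretable in $\Omega$ is definably isomorphic to $\Omega$ \cite[Theorem 4.15]{Poizat}, so each of its definable subsets is finite or cofinite. But $Z$ is infinite and of infinite index in $K_+$.
\end{proof}

\section{Conclusion and future work}\label{sec:7}
Relative to the Algebraicity Conjecture for groups, Theorems \ref{t:alg} and \ref{t:counter} decide its analogue for skew braces in every characteristic, and Theorem \ref{t:JH} determines the composition factors of each group from those of the other. Two points remain open without that conjecture. First, we have not excluded case (b) of Theorem \ref{t:byott}. It would not arise if connected groups of finite Morley rank and finite exponent were known to be nilpotent.

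\begin{question}
Is the multiplicative group of a connected brace of finite Morley rank and odd prime additive exponent nilpotent?
\end{question}

Second, we have no counterpart of Theorem \ref{t:byott} starting from the multiplicative group. An exact factorisation $X=YY'$ yields a skew brace with additive group $X$ and multiplicative group $Y\times Y'$, so such a result would require an answer to the following.

\begin{question}
Can an infinite simple group of finite Morley rank be the product of two proper definable subgroups with trivial intersection?
\end{question}

By Corollary \ref{c:simple}, a $\KK$-group cannot.

\end{document}
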